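\documentclass[11pt]{article}
\title{\textbf{Curvature estimates and rigidity for stationary Einstein-Maxwell-Klein-Gordon fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{pf}{{\noindent \it Proof.}}{{\hfill$\Box$}\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\begin{document}
\maketitle

\begin{abstract}
We study four-dimensional stationary solutions of the Einstein-Maxwell-Klein-Gordon equations with the signs of the coupling constants considered by B.-L. Chen. For inheriting solutions we prove the local estimate $|Rm|\leq Ca^{-2}$, with no condition on the Poynting vector and no mass term. We then show that every geodesically complete solution with an invariant scalar field is flat, whether or not the electromagnetic field inherits the symmetry.
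\end{abstract}

\section{Introduction}

This paper removes three restrictions from the results of B.-L. Chen \cite{C2} on stationary non-vacuum spacetimes. In vacuum, Anderson \cite{A} proved that a geodesically complete, chronological, stationary 4-d spacetime is flat, extending a theorem of Lichnerowicz. Chen \cite{C1} dropped chronology and allowed a nonnegative cosmological constant. Reiris \cite{Re} treated static scalar fields.

The equations studied in \cite{C2} are, in units with $\hbar=1$,
\begin{equation}\label{EMKG}
\begin{split}
&Ric(g_M)-\tfrac{R}{2}g_M+\Lambda g_M=\kappa T+\kappa'\big[d\phi\otimes d\phi-\tfrac12(|d\phi|^2+m^2|\phi|^2)g_M\big],\\
&dF=d\ast F=0,\qquad \triangle_{g_M}\phi=m^2\phi .
\end{split}
\end{equation}
Here $(M,g_M)$ is a smooth connected 4-d spacetime, $\phi:M\to\mathbb R^n$ is a scalar field, and $T_{\alpha\beta}=F_{\alpha\gamma}F_\beta{}^{\gamma}-\frac14|F|^2g_{\alpha\beta}$. As in \cite{C2} we assume
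\begin{equation}\label{signs}
\Lambda\geq0,\qquad \kappa\leq0,\qquad \kappa'\geq0 .
\end{equation}
Let $X$ be a timelike Killing field, let $u^2=-g_M(X,X)$, and let $\hat g=g_M+2u^{-2}X^*\otimes X^*$ be the associated Riemannian metric. A solution is \emph{inheriting} if $\mathcal L_XF=0$ and $d\phi(X)=0$.

The main theorem of \cite{C2} concerns inheriting solutions on a $\hat g$-ball of radius $a$ whose Poynting vector satisfies $|\kappa|u^{-2}|E\wedge B|_{\hat g}\leq a^{-2}$. It bounds the curvature on the half ball by $\delta m^2+C_\delta a^{-2}$. Consequently, geodesically complete inheriting solutions with $E\wedge B\equiv0$ are flat. Our first result removes the Poynting condition and the mass term.

\begin{thm}\label{T1}
Let $(M,g_M,X,F,\phi)$ be an inheriting solution of (\ref{EMKG}), (\ref{signs}). If the $\hat g$-ball $\hat B(x_0,a)$ has compact closure in $M$, then on $\hat B(x_0,\frac a2)$
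\[
|Rm(g_M)|_{\hat g}+u^{-2}|\nabla X|^2_{\hat g}+|\kappa||F|^2_{\hat g}+\kappa'(|d\phi|^2_{\hat g}+m^2|\phi|^2)+\Lambda\leq Ca^{-2},
\]
where $C$ is a universal constant.
\end{thm}

Our main result removes, in addition, the symmetry assumption on $F$ from the rigidity theorem.

\begin{thm}\label{T2}
Let $(M,g_M,F,\phi)$ be a geodesically complete solution of (\ref{EMKG}), (\ref{signs}), with a timelike Killing field $X$ such that $d\phi(X)=0$. Then $g_M$ is flat, $X$ is parallel, and $\Lambda$, $\kappa F$, $\kappa'd\phi$, $\kappa'm\phi$ all vanish.
\end{thm}

\begin{rem}\upshape
None of the conditions in (\ref{signs}) can be dropped, and neither can $d\phi(X)=0$. The following solutions are static, geodesically complete and not flat:
\begin{itemize}
\item anti-de Sitter space ($\Lambda<0$);
\item the Bertotti-Robinson solution $AdS_2\times S^2$ ($\kappa>0$);
\item the Ellis wormhole $-dt^2+dr^2+(1+r^2)g_{S^2}$ with $\phi=\arctan r$ ($\kappa'=-2$, $m=0$);
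\item $-dt^2+g_{S^3}$ with $\phi=t$ ($\Lambda=\kappa'=2$, $m=0$).
\end{itemize}
We do not claim the local estimate of Theorem \ref{T1} for non-inheriting $F$.
\end{rem}

Theorem \ref{T1} rests on the known $SU(2,1)$ sigma model structure of the stationary Einstein-Maxwell equations; see \cite{ACFR} for the sign $\kappa<0$. Anderson \cite{A2} remarked that his vacuum argument extends to sigma models with nonpositively curved targets. Here we also allow a potential and closed timelike curves.

Non-inheriting fields were studied by Tod \cite{To}. For $\kappa>0$, Chru\'sciel, Nguyen, Tod and Vasy \cite{CNTV} excluded those of constant frequency on an asymptotically flat end. Theorem \ref{T2} has no asymptotic hypothesis. The frequency puts a term of the wrong sign in the Bochner formula, so the maximum principle gives only polynomial bounds. We conclude by the following Liouville theorem.

\begin{thm}\label{T3}
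Let $(N,h)$ be a complete simply connected Riemannian 3-manifold. Let $w$ be a smooth function such that $|dw|$ grows at most polynomially and
\begin{equation}\label{hyp}
Ric\geq2\,dw\otimes dw,\qquad R\leq2|dw|^2-2\triangle w .
\end{equation}
Then $w$ is constant and $h$ is flat.
\end{thm}

The closest result we know is the gap theorem of Chan, Lee and Li \cite{CLL}: a complete noncompact 3-manifold with $Ric\geq0$ is flat if the mean of $R$ on $B_r$ is $o(r^{-2})$. It does not apply here, since (\ref{hyp}) gives only a mean $O(r^{-2}\log^2r)$ a priori. Like them, we use the Gauss-Bonnet theorem on the level sets of a potential, a method developed in \cite{MW,AMO,BLOP} on the basis of Colding's monotonicity formulas \cite{Co}. This leaves open the case of quadratic volume growth. We exclude it by combining Gromov's $\mu$-bubbles, the second variation argument of Frankel and Lawson \cite{La}, and least area spheres.

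Section 2 proves Theorem \ref{T1}, Section 3 proves Theorem \ref{T3}, and Section 4 proves Theorem \ref{T2}.

\section{4-d Einstein-Maxwell-Klein-Gordon equations}

\subsection{Preliminaries}

Put $w=\log u$ and $\vartheta=-u^{-2}X^*$, so that locally $\vartheta=dt+\theta$ and $X=\partial_t$. Write
\[
g_M=-u^2\vartheta^2+u^{-2}h,\qquad \hat g=u^2\vartheta^2+u^{-2}h .
\]
Then $h$ is a Riemannian metric on the local spaces of $X$-orbits. Unless marked otherwise, norms, $\ast$, $\triangle$, $\dv$, $\curl$, $Ric$ and $R$ now refer to $h$, with a local orientation. Set $W=\frac12u^2\ast d\vartheta$ and $\overline{Ric}=Ric(g_M)$. The formulas of \cite[\S2.3]{C1} read, on $X^\perp$,
\begin{equation}\label{red}
\begin{split}
&Ric=2\,dw\otimes dw+2\,W\otimes W+\overline{Ric}-u^{-4}\overline{Ric}(X,X)h,\\
&\triangle w=-2|W|^2+u^{-4}\overline{Ric}(X,X),\\
&\dv(u^{-2}W)=0,\qquad \curl(u^2W)=-\overline{Ric}(X,\cdot).
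\end{split}
\end{equation}

There need not be a global orbit space, so we work with \emph{paths}. These are Lipschitz curves orthogonal to $X$, with length $L$ measured by $h$. Along a path the local orbit spaces glue to a 3-manifold, and small variations of the projected curve lift to paths with the same initial point. Hence a path which is shortest from its initial point to the orbit of its endpoint projects to a geodesic with nonnegative index form. We call such a path \emph{stable}.

We call $\rho$ \emph{admissible at $x$} if all paths from $x$ of length at most $\rho$ lie in one compact subset of $M$. These paths then form a compact family, on which $L$ is lower semicontinuous. Consider a continuous expression in $L$ and in the value of an $X$-invariant function at the endpoint, decreasing in $L$. It attains its maximum on this family. If the maximum has $L<\rho$, and the expression is strictly decreasing in $L$ there, the maximizing path is stable. When $Ric\geq0$, Calabi's barrier argument along this path lets us compute as if $L$ were a distance function with $\triangle L^2\leq6$.

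In the next two lemmas we assume $Ric\geq2\,dw\otimes dw$. They also hold on a Riemannian 3-manifold with this property. The first is the usual Cheng-Yau estimate, obtained by maximizing $(\rho^2-L^2)^2\psi$.

\begin{lem}\label{max}
Let $\rho$ be admissible at $x$ and $A\geq0$. If an invariant function $\psi\geq0$ satisfies $\triangle\psi\geq\psi^2-A\psi$ along all paths from $x$ of length at most $\rho$, then $\psi(x)\leq C\rho^{-2}+A$.
\end{lem}

\begin{lem}\label{hardy}
Along a stable unit speed path of length $\ell$, for $0<s<s'<\ell$,
\[
e^{|w(s')-w(s)|}\leq e\Big(\frac{s'(\ell-s)}{s(\ell-s')}\Big)^{1/2}.
\]
\end{lem}
\begin{pf}
Stability gives $\int (w')^2\zeta^2\leq\int(\zeta')^2$ if $\zeta(0)=\zeta(\ell)=0$. With $\tau=\log\frac t{\ell-t}$ and $\zeta=\sqrt{t(\ell-t)/\ell}\,\psi(\tau)$ this becomes
\[
\int w_\tau^2\psi^2\,d\tau\leq\int(\psi_\tau^2+\tfrac14\psi^2)\,d\tau .
\]
Let $I$ be the $\tau$-interval corresponding to $[s,s']$, and take $\psi=e^{-\mathrm{dist}(\tau,I)/2}$. Then $\int_Iw_\tau^2\leq\frac14|I|+1$, so $|w(s')-w(s)|\leq\frac12|I|+1$.
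\end{pf}

\subsection{Field equations}

If $\kappa=0$ we may and do take $F=0$. Put
\[
\varphi=\sqrt{\kappa'/2}\,\phi,\qquad \lambda=\Lambda+m^2|\varphi|^2 .
\]
Then $\overline{Ric}=\kappa T+2\,d\varphi\otimes d\varphi+\lambda g_M$. Write $F=\vartheta\wedge E+u^{-2}\ast B$ with horizontal 1-forms $E,B$, and set $\mathcal E=E+iB$. On $X^\perp$ we have
\begin{equation}\label{stress}
\begin{split}
&T(X,X)=\tfrac12u^2|\mathcal E|^2,\qquad T(X,\cdot)=E\times B,\\
&T=u^{-2}\big(\tfrac12|\mathcal E|^2h-E\otimes E-B\otimes B\big).
\end{split}
\end{equation}
Maxwell's equations say that the form $\mathcal F=\vartheta\wedge\mathcal E-iu^{-2}\ast\mathcal E$ is closed. Define
\[
Z=dw-iW,\qquad Y=\sqrt{|\kappa|/2}\;u^{-1}\mathcal E,\qquad P=|Z|^2+|Y|^2+|d\varphi|^2,
\]
and write $Z\otimes\bar Z+Y\otimes\bar Y=S+iS'$ with $S,S'$ real. If $d\phi(X)=0$, then (\ref{red}), (\ref{stress}) and the Klein-Gordon equation give
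\begin{equation}\label{ric}
\begin{split}
&Ric=2S+2\,d\varphi\otimes d\varphi+2u^{-2}\lambda h\ \geq\ 2\,dw\otimes dw,\\
&-\triangle w=2|W|^2+|Y|^2+u^{-2}\lambda,\qquad \triangle\varphi=m^2u^{-2}\varphi,\\
&\dv W=2\,dw\cdot W,\qquad i\,dW=-Z\wedge\bar Z-Y\wedge\bar Y .
\end{split}
\end{equation}
Dot and cross products are complex bilinear.

Suppose now that $\mathcal L_X\mathcal F=i\alpha\mathcal F$ for a real constant $\alpha$; the inheriting case is $\alpha=0$. On a slice $t=0$, the two components of $d\mathcal F=0$ are
\begin{equation}\label{maxw}
\curl\mathcal E-i\alpha\theta\times\mathcal E=\alpha u^{-2}\mathcal E,\qquad
\dv\mathcal E-i\alpha\theta\cdot\mathcal E=2Z\cdot\mathcal E .
\end{equation}
Note that $W$ enters $\dv E$ and $\dv B$ with opposite signs, which differs from formula (2.9) of \cite{C2}.

\subsection{A Bochner formula}

\begin{lem}\label{boch}
If $d\phi(X)=0$ and $\mathcal L_X\mathcal F=i\alpha\mathcal F$ with $\alpha$ constant, then
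\begin{equation}\label{B}
\triangle P\geq P^2-C\alpha^2u^{-4}P .
\end{equation}
\end{lem}
\begin{pf}
Regard $\Psi=(Z,Y)$ as a $\mathbb C^2$-valued 1-form on a slice. Consider the unitary connection
\[
\mathcal D=\nabla+\mathcal A,\qquad
\mathcal A=\begin{pmatrix}2iW&\bar Y\\-Y&iW-i\alpha\theta\end{pmatrix}.
\]
Put $\tilde\lambda=u^{-2}\lambda$ and $\tilde\alpha=u^{-2}\alpha$. Equations (\ref{ric}) and (\ref{maxw}) give
\begin{equation}\label{sys}
\dv_{\mathcal D}\Psi=(-\tilde\lambda,0),\qquad \curl_{\mathcal D}\Psi=(0,\tilde\alpha Y).
\end{equation}
They also give the curvature $\mathcal K=d\mathcal A+\mathcal A\wedge\mathcal A$:
\[
\begin{split}
&\mathcal K^{11}=-2Z\wedge\bar Z-Y\wedge\bar Y,\qquad
\mathcal K^{21}=-\overline{\mathcal K^{12}}=-Y\wedge\bar Z-\tilde\alpha\ast Y,\\
&\mathcal K^{22}=-Z\wedge\bar Z-2Y\wedge\bar Y-2i\tilde\alpha\ast W .
\end{split}
\]
Apart from the terms in $\tilde\alpha$, this is $\mathcal K^{ab}=-\Psi^a\wedge\bar\Psi^b-\delta^{ab}\sum_c\Psi^c\wedge\bar\Psi^c$. The Weitzenb\"ock formula is
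\[
\begin{split}
\tfrac12\triangle|\Psi|^2={}&|\mathcal D\Psi|^2+\langle Ric,S\rangle+\re\textstyle\sum_{j,k}\langle\mathcal K_{jk}\Psi_j,\Psi_k\rangle\\
&+\re\langle\mathcal D\dv_{\mathcal D}\Psi-\curl_{\mathcal D}\curl_{\mathcal D}\Psi,\Psi\rangle .
\end{split}
\]
The term containing $\mathcal K$ equals
\[
(\mathrm{tr}\,S)^2-|S|^2+3|S'|^2+O(|\tilde\alpha|P^{3/2}).
\]
Since $S\geq0$, this is at least $-C|\tilde\alpha|P^{3/2}$. By (\ref{sys}), the double curl term is at least $-\tilde\alpha^2P-C|\tilde\alpha|P^{3/2}$. Also
\[
\begin{split}
\re\langle\mathcal D\dv_{\mathcal D}\Psi,\Psi\rangle&=-d\tilde\lambda\cdot dw+\tilde\lambda(2|W|^2+|Y|^2)\\
&\geq2\tilde\lambda|dw|^2-2m^2u^{-2}\langle d\varphi,\varphi\,dw\rangle .
\end{split}
\]
For the scalar field,
\[
\tfrac12\triangle|d\varphi|^2\geq\langle Ric,d\varphi\otimes d\varphi\rangle+m^2u^{-2}\big(|d\varphi|^2-2\langle d\varphi,\varphi\,dw\rangle\big).
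\]
Finally $\langle Ric,S+d\varphi\otimes d\varphi\rangle\geq\frac23P^2+2\tilde\lambda|dw|^2$. Adding these, and using $\lambda\geq m^2|\varphi|^2$, we get
\[
\tfrac12\triangle P\geq\tfrac23P^2+m^2u^{-2}|d\varphi-2\varphi\,dw|^2-\tilde\alpha^2P-C|\tilde\alpha|P^{3/2}.
\]
Young's inequality gives (\ref{B}).
\end{pf}

\subsection{Proof of Theorem \ref{T1}}

The statement is invariant under constant rescalings of $X$, and of $g_M$ together with $F,\Lambda,m$.

\emph{Step 1: $u^2P\leq Ca^{-2}$ on $\hat B(x_0,\frac{3a}4)$.} Let $\bar x$ maximize $(a-d_{\hat g}(x_0,\cdot))^2u^2P$ on the ball, and call the maximum $4D^2$. We may assume $D>0$ and rescale so that $u(\bar x)=P(\bar x)=1$. On $\hat B(\bar x,D)$ we then have $u^2P\leq4$, so $|dw|_{\hat g}\leq2$. By Lemmas \ref{max} and \ref{boch}, a certain universal number $\rho$ is not admissible at $\bar x$.

Let $k=3+4e^4\rho^{3/2}$ and suppose $D>2e^k\rho$. A path from $\bar x$ of length at most $\rho$ on which $w\geq-k$ stays in $\hat B(\bar x,D/2)$. As $\rho$ is not admissible, some path of length at most $\rho$ reaches $\{w=-k\}$. A shortest one exists and is stable. Let $\ell\leq\rho$ be its length.

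Its $\hat g$-length is at least $k/2>1$. On its initial piece of $\hat g$-length 1 we have $|w|\leq2$, so this piece has length $s_0\geq e^{-2}$. For $s>s_0$, Lemma \ref{hardy} gives $u^{-1}(s)\leq e^4\rho(\ell-s)^{-1/2}$. Hence
\[
k\leq2\int_0^\ell u^{-1}\,ds\leq2+4e^4\rho^{3/2},
\]
a contradiction. So $D\leq C$.

\emph{Step 2: the potential.} Fix $x\in\hat B(x_0,\frac a2)$ and rescale so that $a=u(x)=1$. By Step 1, $|w|+P\leq C$ on $\hat B(x,\frac14)$. Choose a universal $c$ so small that paths of length $c$ from any $y\in\hat B(x,\frac18)$ stay in $\hat B(y,\frac18)$.

Let $\psi$ be $|\varphi|$ or $-w$, and maximize $\psi-AL^2$ over these paths. As $|d\psi|\leq C$, the maximum has $L<c$ for a large universal $A$. Its endpoint $y'$ satisfies $\psi(y')\geq\psi(y)$, and $\triangle\psi(y')\leq6A$ if $\psi$ is smooth there.

Where $\varphi\neq0$ we have $\triangle|\varphi|\geq m^2u^{-2}|\varphi|$. So the choice $\psi=|\varphi|$ gives $m^2|\varphi|\leq C$, and hence $|d\lambda|\leq C$, on $\hat B(x,\frac18)$. The choice $\psi=-w$, $y=x$ gives $\lambda(y')\leq C$ by (\ref{ric}). Thus $\lambda+|d\lambda|\leq C$ on $\hat B(x,\frac18)$, independently of $m$.

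\emph{Step 3: the curvature.} By (\ref{ric}), $Ric$ is bounded near $x$, and so is the full curvature of the 3-d metric $h$. Pull back all data by the horizontal exponential map of $h$ to a ball of universal radius in $X_x^\perp$. By \cite{JK} there are harmonic coordinates of universal size in which $h$ is bounded in $C^{1,1/2}$.

Now (\ref{sys}) is an elliptic div-curl system for the bounded form $\Psi$. Its right hand side consists of $\tilde\lambda$, which is Lipschitz, and of terms quadratic in $\Psi$. The $W^{1,p}$ estimate followed by the Schauder estimate gives $|\nabla\Psi|(x)\leq C$.

By \cite[\S2.2]{C1}, $|Rm(g_M)|_{\hat g}\leq Cu^2(|Ric|+|\nabla Z|+|Z|^2)$. The other terms in the theorem are at most $C(u^2P+\lambda)$. \hfill$\Box$

\section{A Liouville theorem on 3-manifolds}

\subsection{Preliminaries}

Let $(N^3,h)$ be complete and noncompact, with $Ric\geq2\,dw\otimes dw$ and $\mu:=-\triangle w\geq0$. Fix $p\in N$ and normalize $w(p)=0$. Write $|x|=d(p,x)$, $B_r=B(p,r)$ and $V(r)=|B_r|$, and let $[\psi]_r$ be the mean of $\psi$ on $B_r$. Constants may now depend on $(N,h,w,p)$, and $r\geq2$.

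We use the following standard consequences of $Ric\geq0$ (see \cite{Li,SC,CC}):
\begin{itemize}
\item volume comparison, and $V(s)\geq c\frac srV(r)$ for $s\geq r$;
\item the Poincar\'e and Sobolev inequalities on balls;
\item the weak Harnack inequality, and the $L^\epsilon$ mean value inequality, $\epsilon>0$, for nonnegative subharmonic functions;
\item cutoff functions equal to 1 on $B_r$ and supported in $B_{3r/2}$, with Laplacian $O(r^{-2})$;
\item for the heat kernel $p_t$ based at $p$, the bounds $p_t(p)\geq c/V(\sqrt t)$ and $p_t+\sqrt t\,|\nabla p_t|\leq Ce^{-|x|^2/5t}/V(\sqrt t)$.
\end{itemize}
If $\Phi$ is subharmonic, the cutoff function and the weak Harnack inequality for $\sup_{B_{2r}}\Phi-\Phi$ give
\begin{equation}\label{H}
\frac{r^2}{V(r)}\int_{B_r}\triangle\Phi\leq C\Big(\sup_{B_{2r}}\Phi-\sup_{B_r}\Phi\Big).
\end{equation}

\begin{lem}\label{avg}
$[e^{|w|}]_r\leq C\sqrt r$ and $[\mu]_r\leq Cr^{-2}$.
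\end{lem}
\begin{pf}
In polar coordinates about a point $x$, let $\sigma^2(s)$ be the volume density in a given direction. Let $\ell$ be the minimum of $r$ and the cut distance. Since $\sigma/s$ is nonincreasing,
\[
\int_0^\ell\Big(\frac\ell{\ell-s}\Big)^{1/2}\sigma^2\,ds\leq C\int_0^\ell\sigma^2\,ds .
\]
For $x=p$, Lemma \ref{hardy} gives $e^{|w(s)|}\leq C\sqrt{r\ell/(\ell-s)}$. This proves the first claim.

For any $x$, it gives $e^{|w(s)-w(s/2)|}\leq C\sqrt{\ell/(\ell-s)}$. If $m_{xy}$ denotes the midpoint of $x$ and $y$, we obtain
\begin{equation}\label{mid}
\int_{B(x,r)}|w(y)-w(m_{xy})|\,dy\leq C|B(x,r)| .
\end{equation}
Since $m_{xy}=m_{yx}$ almost everywhere, integration in $x$ yields $[\,|w-[w]_r|\,]_r\leq C$. Testing $\mu=-\triangle w$ against a cutoff function proves the second claim.
\end{pf}

From now on we assume the hypotheses of Theorem \ref{T3}. They imply $\mu\geq0$. If $\mu\equiv0$, then $\triangle|dw|^2\geq4|dw|^4$, so $dw=0$ by Lemma \ref{max}, and $h$ is flat by (\ref{hyp}). So we suppose $\mu\not\equiv0$ and seek a contradiction. Then $N$ is noncompact, and Lemma \ref{avg} gives
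\begin{equation}\label{quad}
V(r)\geq cr^2 .
\end{equation}
By the splitting theorem, $N$ therefore has one end. Put
\[
r_j=2^j,\qquad \Theta(r)=r^3/V(r),\qquad \Theta_j=\Theta(r_j),\qquad k_j=r_j^2[R]_{r_j}.
\]
The function $\Theta$ is nondecreasing, with $\Theta(2r)\leq8\Theta(r)$ and $\Theta(r)\leq Cr$.

\begin{lem}\label{kato}
We have $\sup_{B_r}w^2\leq C\log r\,\log(2+\Theta(r))$ and
\[
\sum_{j=1}^nk_j\leq Cn\log(2+\Theta_n)\leq Cn^2 .
\]
If $\Theta$ is bounded, the sum is $o(n)$.
\end{lem}
\begin{pf}
Use polar coordinates about $x\in B_r$ and put $z=\log(s/\sigma)$. Since $\sigma''\leq-(w')^2\sigma$, we have $(s^2z')'\geq s^2(w')^2$. Hence
\begin{equation}\label{z}
\int_0^{s/2}t\,(w')^2\,dt\leq2z(s).
\end{equation}
By polynomial growth, $w$ varies by at most $C$ for $t\leq r^{-A}$, for some fixed $A$. So for $y\in B(x,2r)$, the Cauchy-Schwarz inequality gives
\[
|w(x)-w(m_{xy})|\leq C+C\sqrt{z(y)\log r}.
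\]
Since $\int_{B(x,2r)}e^{2z}\leq Cr^3$, Jensen's inequality bounds the mean of $z$ by $C\log(2+\Theta(r))$. Together with (\ref{mid}) this gives
\[
[\,|w-w(x)|\,]_r\leq C\sqrt{\log r\,\log(2+\Theta(r))}.
\]
Comparing $x$ with $p$ proves the first claim.

Let $L=1+\sup_{B_{4r_n}}|w|$ and $\Phi=w^2-4Lw$. On $B_{4r_n}$ we have $\triangle\Phi\geq2|dw|^2+2\mu\geq R$, and $\Phi(p)=0$. Summing (\ref{H}) and using the mean value inequality,
\[
\sum_{j=1}^nk_j\leq C\sup_{B_{2r_n}}\Phi\leq CL\,[\,|w|\,]_{4r_n}.
\]
This proves the second claim.

For the last claim it suffices to show $[\,|w|\,]_r=o(\sqrt{\log r})$. Take $x=p$ and set $\sigma=0$ past the cut locus. In each direction, either $\sigma/s\to0$ or $z$ is bounded. In the latter case $w(s)=o(\sqrt{\log s})$ by (\ref{z}). So the uniformly bounded quantity $r^{-3}(\log r)^{-1/2}\int_0^r|w|\sigma^2ds$ tends to 0 in every direction. Dominated convergence finishes the proof.
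\end{pf}

\subsection{Level sets of the Green function}

Let $I(r)=\int_r^\infty ds/V(s)$. By (\ref{quad}), and by splitting the integral at $s=r^2$,
\begin{equation}\label{I}
I(r)\leq C/r,\qquad I(r)\leq Cr\log r/V(r).
\end{equation}
Define
\[
f(x)=-\int_0^1p_t(x)\,dt-\int_1^\infty\big(p_t(x)-p_t(p)\big)\,dt .
\]
Then $\triangle f=\delta_p$. For $|x|=r$, the heat kernel bounds give
\begin{equation}\label{f}
|\nabla f|(x)\leq CI(r),\qquad f(x)=\int_1^{r^2}p_t(p)\,dt+O(rI(r)).
\end{equation}
So $f$ has uniformly bounded oscillation on $B_{4r}\setminus B_r$. At infinity, $f$ tends to $s_\infty=\int_1^\infty p_t(p)\,dt\leq\infty$; note that $rI(r)\to0$ if $s_\infty<\infty$. Thus $f:N\setminus\{p\}\to(-\infty,s_\infty)$ is proper.

Each regular level $\Sigma_s=\{f=s\}$ has flux $\int_{\Sigma_s}|\nabla f|=1$. Both of its sides are connected, by the maximum principle and because $N$ has one end. As $N$ is simply connected, $\Sigma_s$ is connected. Let $\mathcal S$ be the set of regular values for which it is a sphere. Denote by $\nu=\nabla f/|\nabla f|$, $A$, $H$, $K$ its normal, second fundamental form, mean curvature and Gauss curvature. Put
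\[
J(s)=\int_{\Sigma_s}|\nabla f|^2 .
\]
The function $|\nabla f|$ is subharmonic, and $\int\psi''J\,ds=\int\psi(f)\triangle|\nabla f|$ for test functions $\psi$. So $J$ extends to a convex function. It is positive and tends to 0 at $s_\infty$, hence $J'<0$. At regular values, the Bochner formula gives
\begin{equation}\label{J}
J'=-\int_{\Sigma_s}H|\nabla f|,\qquad
J''=\int_{\Sigma_s}\Big(|A|^2+Ric(\nu,\nu)+\big|\nabla^{\Sigma}\log|\nabla f|\big|^2\Big).
\end{equation}
Define
\[
q=-J'/J,\qquad b=1/J(f),\qquad Q=b|\nabla f|,\qquad \mathcal R(s)=\int_{\{f>s\}}R|\nabla f| .
\]

\begin{lem}\label{ode}
In the sense of measures,
\begin{equation}\label{q}
q'\leq\tfrac12q^2\mathbf 1_{\mathcal S}-\frac1{2J}\int_{\Sigma_s}|\nabla\log Q|^2 .
\end{equation}
Moreover
\begin{equation}\label{S}
8\pi|\mathcal S\cap(s,s_\infty)|\leq\mathcal R(s)+qJ,
\end{equation}
and $q^2J\leq16\pi-c$ for $s$ near $s_\infty$.
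\end{lem}
\begin{pf}
We have $q'=q^2-J''/J$, and its singular part is nonpositive. Since $\partial_\nu\log Q=q|\nabla f|-H$,
\[
\int_{\Sigma_s}H^2=q^2J+\int_{\Sigma_s}(\partial_\nu\log Q)^2 .
\]
For $s\in\mathcal S$, (\ref{q}) follows from (\ref{J}) and $|A|^2\geq\frac12H^2$. For other regular values, it follows from $\int K\leq0$ and the Gauss equation
\[
|A|^2+Ric(\nu,\nu)=H^2-2K+R-Ric(\nu,\nu)\geq H^2-2K .
\]
For $s\in\mathcal S$, the Gauss equation gives $8\pi\leq\int_{\Sigma_s}(R+\frac12H^2)\leq\int_{\Sigma_s}R+J''$. Integration gives (\ref{S}).

Finally, $y=\sqrt J$ satisfies $2yy''=J''-\frac12q^2J\geq\int_{\Sigma_s}Ric(\nu,\nu)$. The right side is positive for $s$ near $s_\infty$, because $\int_{\Sigma_s}\partial_\nu w=-\int_{\{f<s\}}\mu\neq0$. By the asymptotics at the pole, $y'\to-\sqrt{4\pi}$ as $s\to-\infty$. Since $y'<0$ and $q^2J=4(y')^2$, the last claim follows.
\end{pf}

Let $s_j=\sup_{B_{r_j}}f$. For $s\geq s_j$, (\ref{I}), (\ref{f}) and Lemma \ref{kato} give
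\begin{equation}\label{Rj}
\mathcal R(s)\leq\mathcal R_j:=\int_{N\setminus B_{r_j}}R|\nabla f|\leq C\sum_{i\geq j}k_{i+1}\frac{V(r_i)I(r_i)}{r_i^2}\leq\frac{Cj^3}{r_j}.
\end{equation}
So $\mathcal S$ has finite measure near $s_\infty$. Since $(1/q)'\geq-\frac12\mathbf 1_{\mathcal S}$, the function $q$ has a limit $q_\infty\in[0,\infty]$ at $s_\infty$. We rule out the two cases in turn.

\subsection{The case $q_\infty=\infty$}

Here $1/q(s)\leq\frac12|\mathcal S\cap(s,s_\infty)|$. By Lemma \ref{ode}, for $s$ near $s_\infty$,
\begin{equation}\label{qR}
q\mathcal R\geq16\pi-q^2J\geq c .
\end{equation}
By (\ref{H}), $s_{j+1}-s_j\geq c\,\Theta_j/r_j\geq c/r_j$.

The subharmonic function $\psi=(f-s_j)^+$ vanishes on $B_{r_j}$. So the mean value and Poincar\'e inequalities give $[\,|\nabla\psi|\,]_{4r_j}\geq cr_j^{-2}$. Hence
\[
CJ(s_j)\geq\int_{s_j}^{s_{j+2}}J\,ds\geq\int_{B_{4r_j}}|\nabla\psi|^3\geq cr_j^{-4}.
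\]
Thus $\int_{s_1}^{s_n}q\,ds\leq Cn$. With (\ref{qR}) and (\ref{Rj}) we obtain, for some $j_0$,
\begin{equation}\label{sum}
\sum_{j=j_0}^n\frac{\Theta_j}{r_j\mathcal R_j}\leq Cn .
\end{equation}
In particular $\Theta_n\leq Cn^4$. So $\Theta_{4n}\leq4^5\Theta_n$ for infinitely many $n$. For such $n$ and for $n\leq i\leq3n$,
\[
I(r_i)\leq C\sum_{l\geq i}\Theta_lr_l^{-2}\leq C\Theta_ir_i^{-2}=Cr_i/V(r_i).
\]
By (\ref{Rj}), for $n\leq j\leq2n$,
\[
r_j\mathcal R_j\leq C\sum_{i=j}^{3n}2^{j-i}k_{i+1}+Cn^32^{-n}.
\]
Now (\ref{sum}), the Cauchy-Schwarz inequality and Lemma \ref{kato} give
\[
cn\Theta_n\leq\sum_{j=n}^{2n}r_j\mathcal R_j\leq C+C\sum_{i=1}^{4n}k_i\leq Cn\log(2+\Theta_n).
\]
So $\Theta$ is bounded. But then $\sum_{i\leq4n}k_i=o(n)$, which contradicts the same chain of inequalities.

\subsection{The case $q_\infty<\infty$}

Since $J\to0$, we have $s_\infty=\infty$. By (\ref{f}), $J(s_j)\leq C/r_j$ and $s_j\leq Cj$, so $q_\infty>0$. Rescale $h$ so that $q_\infty=1$. With $b(p)=0$, the function $b$ is locally Lipschitz and $|\nabla b|=qQ$, where $q$ is bounded.

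We will find an essential sphere of area $O(\rho)$ in an annulus of radius $\rho$, and then show that no such sphere exists.

\medskip
\emph{Step 1: as $r,|x|\to\infty$,}
\begin{equation}\label{cone}
b\asymp|x|,\qquad V(r)\asymp r^2,\qquad [\,|Q-1|\,]_r\to0,\qquad \limsup Q\leq1 .
\end{equation}
Integrating (\ref{q}) gives $\int_{\{f>0\}}|\nabla\sqrt Q|^2<\infty$. Let $\zeta\in W^{1,2}_{loc}$ agree with $\sqrt Q$ outside a compact set. By (\ref{quad}), $r[\,|\nabla\zeta|^{3/2}]_r^{2/3}\to0$; to see this, split $N$ into a compact set and a remainder of small energy. With $c_r=[\sqrt Q]_r$, the Sobolev-Poincar\'e inequality gives
\[
[\,|\sqrt Q-c_r|^2]_r\to0,\qquad \sup_{r\leq r'\leq2r}|c_{r'}-c_r|\to0 .
\]
Let $\beta_r=\sup_{B_r}b$. By (\ref{f}) we have $\beta_r\geq cr$. On $B_{2r}\setminus B_{r/2}$ we also have $b\asymp\beta_r$ and $Q\leq C\beta_r/r$. Hence $c_r^2\leq C\beta_r/r$.

Conversely, the Poincar\'e inequality gives $|[b]_{2r}-[b]_r|\leq Cr(c_r^2+o(1))$. Summing over the radii $2^{-j}r$ yields $\beta_r\leq Cr(c_r^2+o(1))$. Therefore
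\[
c_r\geq c,\qquad \beta_r\asymp rc_r^2,\qquad c_{2r}/c_r\to1 .
\]
It follows that $|\nabla f|=Q/b\geq c/r$ on most of $B_{2r}\setminus B_r$. The integral of $|\nabla f|^2$ over this annulus is at most the oscillation of $f$, so $V(r)\leq Cr^2$.

For a fixed large $C_0$, the shell $\{\beta_r/C_0<b<C_0\beta_r\}$ contains this annulus and lies in an annulus of bounded ratio. On the shell, $Q/c_r^2$ is bounded and tends to 1 in mean. By the coarea formula, $Q^2$ and $Q^3$ have the same integral $\int J^{-2}ds$ over it. So $c_r\to1$, which proves the first three claims.

Now $b$ is Lipschitz, so $|b/b(x)-1|\leq C_1\epsilon$ on $B(x,\epsilon|x|)$. For small $\epsilon$, the subharmonic function $(b(x)|\nabla f|-1-2C_1\epsilon)^+$ is at most $2|Q-1|$ there. The mean value inequality gives the last claim.

\medskip
\emph{Step 2: for every large $\rho$ there is a smooth compact strictly mean convex domain $U\supset\{b\leq\rho\}$ with the following property. If $d=\mathrm{dist}(\cdot,N\setminus U)$ and $U_\tau=\{d\geq\tau\}$, then for $0<\tau\leq0.8\rho$,}
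\begin{equation}\label{par}
\{b\leq0.98\rho-\tau\}\subset U_\tau\subset\{b\leq1.02\rho-\tau\}.
\end{equation}
The field $b\nabla f$ has length $Q$, divergence $qQ^2/b$, and flux $t$ through $\{b=t\}$. By (\ref{cone}),
\[
\int_\rho^{2\rho}\big|\mathrm{Area}\{b=t\}-t\big|\,dt\leq\int_{\{\rho<b<2\rho\}}qQ|Q-1|=o(\rho^2).
\]
So there are smooth domains $\Omega_i=\{b\leq\rho_i\}$ with $\rho<\rho_1<\rho_2=(1+o(1))\rho$, $\rho_3\in(2\rho,3\rho)$ and $\Per(\Omega_2)\leq(1+o(1))\rho$.

Take a smooth function $\eta>0$ which exceeds the mean curvature of $\partial\Omega_1$ on $\partial\Omega_1$ and is at most $\rho^{-3}$ outside $\Omega_2$. Let $U$ minimize $\Per(U)-\int_U\eta$ subject to $\Omega_1\subset U\subset\Omega_3$. Comparison with $\Omega_2$ gives $\Per(U)\leq(1+o(1))\rho$. The divergence theorem then gives
\[
\rho_1+\int_{U\setminus\Omega_1}qQ^2/b\leq(1+o(1))\Per(U)\leq(1+o(1))\rho .
\]
Hence $|U\setminus\Omega_1|=o(\rho^2)$.

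Suppose a point $x$ in the support of $U$ has $b(x)\geq1.01\rho$, and let $v(s)=|U\cap B(x,s)|$ for $s\leq c\rho$. The Sobolev inequality and comparison with $U\setminus B(x,s)$ give
\[
c\rho^{-1/3}v^{2/3}\leq\Per(U\cap B(x,s))\leq2v'+\rho^{-3}v .
\]
So $v(c\rho)\geq c'\rho^2$, which is impossible. Thus $U\subset\{b<1.01\rho\}$. By the choice of $\eta$, $\partial\Omega_1$ is a strict barrier. So $\partial U$ touches neither obstacle, and it is smooth with mean curvature $\eta>0$.

Since $\limsup|\nabla b|\leq1$, we have $d\geq\rho-b-o(\rho)$. This gives the first inclusion in (\ref{par}). For the second, let $\psi=(d+b-1.01\rho)^+$ on $\{b\leq1.01\rho\}$, extended by zero. It is uniformly Lipschitz, and $\nabla\psi\cdot\nabla f\geq-|1-qQ||\nabla f|$. For regular levels $t\geq\rho/20$ the divergence theorem gives
\[
\int_{\{b=t\}}\psi|\nabla f|\leq\int_{\{t<b<1.01\rho\}}|1-qQ||\nabla f|=o(\rho).
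\]
Integrating in $t$ and using (\ref{cone}), we get $\int_{\{b\geq\rho/20\}}\psi=o(\rho^3)$. By the Lipschitz bound, $\psi=o(\rho)$ on $\{b\geq\rho/10\}$. This proves (\ref{par}).

\medskip
\emph{Step 3: for large $\rho$, the set $\{0.17\rho<b<0.33\rho\}$ contains a smooth sphere $S_0$ of area at most $C\rho$ through which $\nabla f$ has nonzero flux.}

By Sard's theorem for the distance to a smooth closed submanifold \cite{Ri}, almost every $\tau$ is a regular value of $d$. This means that near $\{d=\tau\}$ there is a smooth vector field along which $d$ increases at a definite rate. For such $\tau$, $U_\tau$ is a compact topological manifold with bicollared boundary. We claim that, with rational coefficients,
\begin{equation}\label{inj}
H_1(U_\tau)\to H_1(U)\ \text{ is injective.}
\end{equation}
Let $\mathcal C=U\setminus U_\tau$. By excision and Lefschetz duality, $H_2(U,U_\tau)\cong H^1(\mathcal C,\partial U)$. So it suffices to show $H_1(\mathcal C,\partial U)=0$.

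Subdivide a relative cycle finely and join its vertices to $\partial U$ by shortest segments. This shows that $H_1(\mathcal C,\partial U)$ is generated by arcs of length less than $2\tau$ with ends on $\partial U$. All such arcs lie in $\mathcal C$. If the group is nonzero, take a shortest such arc with nonzero class. It meets $\partial U$ only at its ends, so it is a geodesic orthogonal to $\partial U$. Its second variations along two parallel orthonormal normal fields sum to
\[
-\int Ric(\gamma',\gamma')-H_{\partial U}(\gamma(0))-H_{\partial U}(\gamma(\ell))<0 .
\]
This is a contradiction, and (\ref{inj}) follows.

Take $\tau$ close to $0.6\rho$. By (\ref{par}) and (\ref{inj}), a 1-cycle in $\{b\leq\rho/3\}$ which bounds in $\{b\leq\rho\}$ also bounds in $\{b\leq\rho/2\}$. Apply this with $2^j\rho$ in place of $\rho$, for decreasing $j$. Since $H_1(N)=0$, every 1-cycle in $\{b\leq\rho/3\}$ bounds in $\{b\leq\rho\}$.

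Now take a regular $\tau\in(0.7\rho,0.8\rho)$ at which $|U_\tau|$ is differentiable with derivative $O(\rho)$. This is possible because $|U|\leq C\rho^2$. By (\ref{par}) and (\ref{inj}), $H_1(U_\tau)=0$. Hence all components of $\partial U_\tau$ are spheres. Mollify $d$ near this level. The vector field above shows that nearby levels of the mollification are smooth unions of spheres. By the coarea formula, one of these levels has area $O(\rho)$. The total flux through it is 1, so one of its components serves as $S_0$.

\medskip
\emph{Step 4: the contradiction.} Choose regular values $s_-<s_+$ of $f$ corresponding to levels of $b$ close to $\rho/10$ and $\rho/2$. Let $\Omega=\{s_-<f<s_+\}$. Since $q\to1$, the differences $f-s_-$ and $s_+-f$ are bounded on $\Omega$ and bounded below on $S_0$. Let $L=1+\sup_\Omega|w|$, so $L\leq C\log\rho$ by Lemma \ref{kato}. Put
\[
\psi_1=\tfrac14\log(w+2L),\qquad \psi_2=-2\log\big((f-s_-)(s_+-f)\big),\qquad \psi=\psi_1+\psi_2 .
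\]
By (\ref{hyp}) and $|\nabla f|\leq C/\rho$,
\begin{equation}\label{wt}
\begin{split}
&\triangle\psi_1+2|\nabla\psi_1|^2=-\frac{\mu}{4(w+2L)}-\frac{|dw|^2}{8(w+2L)^2}\leq-\frac c{L^2}\big(R+|\nabla\psi_1|^2\big),\\
&|\triangle\psi_2|+|\nabla\psi_2|^2\leq C\rho^{-2}e^{\psi_2}.
\end{split}
\end{equation}
For small $\delta$, the domain $\{s_-+\delta\leq f\leq s_+-\delta\}$ has strictly convex boundary in the metric $e^\psi h$. The sphere $S_0$ is not null-homotopic in it, because of its flux.

By Meeks and Yau \cite{MY}, a compact 3-manifold with convex boundary and $\pi_2\neq0$ contains a sphere of least area among homotopically nontrivial maps. It is either embedded or a double cover of an embedded projective plane. Let $S_1$ be this sphere for $e^\psi h$. As $\psi_1$ has bounded oscillation, comparison with $S_0$ gives $\int_{S_1}e^{\psi_2}\leq C\rho$.

On $S_1$ we have $H=-\partial_\nu\psi$, and stability reads
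\[
\int_{S_1}\Big(|\nabla\zeta|^2-\big(|A|^2+Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)\big)\zeta^2\Big)e^\psi\geq0 .
\]
Here $\nabla^2\psi(\nu,\nu)=\triangle\psi-\triangle_{S_1}\psi+(\partial_\nu\psi)^2$. Taking $\zeta=e^{-\psi/2}$ gives $\int_{S_1}(\triangle\psi+|\nabla\psi|^2)\geq0$. Combining this with (\ref{wt}) and the Gauss-Bonnet theorem,
\[
8\pi\leq\int_{S_1}\big(R+\tfrac12H^2\big)\leq\int_{S_1}\big(R+|\nabla\psi_1|^2+|\nabla\psi_2|^2\big)\leq\frac{CL^2}{\rho^2}\int_{S_1}e^{\psi_2}\leq\frac{C\log^2\rho}\rho .
\]
This fails for large $\rho$, and Theorem \ref{T3} is proved. \hfill$\Box$

\section{Non-inheriting fields}

Assume the hypotheses of Theorem \ref{T2} and pass to the universal cover. By \cite[\S3]{C1}, geodesic completeness implies that both $X$ and $\hat g$ are complete.

\subsection{The frequency}

It is known that a nonconstant frequency forces $F$ to be null \cite{To,CNTV}. We need the following global statement.

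\begin{lem}\label{freq}
There is a constant $\alpha$ for which (\ref{B}) holds on all of $M$.
\end{lem}
\begin{pf}
We may assume $\kappa<0$. Then $T$ is $X$-invariant by (\ref{EMKG}), and so is $\mathcal E\otimes\bar{\mathcal E}$ by (\ref{stress}). Hence on the invariant open set $O=\{F\neq0\}$ we have $\mathcal L_X\mathcal F=i\alpha\mathcal F$ for a smooth real function $\alpha$.

Suppose $\alpha$ is constant on a component $O_1$ of $O$. The extension of $\mathcal E|_{O_1}$ by zero is locally Lipschitz. On each local slice it solves the linear elliptic system (\ref{maxw}) almost everywhere. So it is smooth, and by Aronszajn's unique continuation theorem it cannot vanish on an open set. Thus $O_1$ is dense, and Lemma \ref{boch} applies on $M$.

Otherwise $d\alpha\not\equiv0$ on every component. We show that (\ref{B}) then holds with $\alpha=0$. Since $\mathcal F$ is closed, $d\alpha\wedge\mathcal F=0$. Applying $\mathcal L_X$ gives $d(X\alpha)\wedge\mathcal F=0$. For a real 1-form $k=k_0\vartheta+k'$ with $k'$ horizontal, the equation $k\wedge\mathcal F=0$ means
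\[
k'\cdot\mathcal E=0,\qquad k'\times\mathcal E=-iu^{-2}k_0\mathcal E .
\]
On $O$ this forces $|k'|=u^{-2}|k_0|$, so such forms are determined by $k_0$.

Near a point where $d\alpha\neq0$ we therefore have $X\alpha=\chi(\alpha)\neq0$ for some function $\chi$. Put $\beta=\int\alpha\,d\alpha/\chi(\alpha)$. Then $X\beta=\alpha$ and $d\beta\wedge\mathcal F=0$. So $e^{-i\beta}\mathcal F$ is an inheriting Maxwell field with the same $T$ and $P$. Hence $\triangle P\geq P^2$ on every orbit that meets $\{d\alpha\neq0\}$.

It remains to see that every orbit in $O$ does so. Take $y\in O$ with $d\alpha(y)\neq0$, and let
\[
\mathcal N=\{x\in O:\ \alpha(x)=\alpha(y),\ X\alpha(x)=X\alpha(y)\}.
\]
This set is closed in $O$ and is locally a regular level set of $\alpha$. It is transverse to $X$, and its tangent vectors $v$ satisfy $|\vartheta(v)|\leq u^{-2}|v|_h$. Given a compact curve in $O$ starting at $y$, slide it along the flow into $\mathcal N$. The flow time has bounded derivative along the curve, so the sliding continues to the endpoint. Thus $\mathcal N$ meets every orbit in the component of $y$.

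So $\triangle P\geq P^2$ on $O$. The same holds in the interior of $M\setminus O$ by Lemma \ref{boch}, and hence everywhere by continuity.
\end{pf}

\subsection{Proof of Theorem \ref{T2}}

It suffices to show that $w$ is constant. Then $F=0$ by (\ref{ric}), so the solution is inheriting, and we let $a\to\infty$ in Theorem \ref{T1}.

Let $G$ be the closure of the flow of $X$ in the isometry group of $\hat g$. Either $G$ is a torus, or $G\cong\mathbb R$ acts freely and properly. If $M/G$ is compact, the superharmonic function $w$ attains its minimum and is constant. So assume $M/G$ is noncompact.

\medskip
\emph{Completeness.} Fix $x\in M$. The function $w$ is bounded on each set $\{d_{\hat g}(\cdot,Gx)\leq j\}$. So there is a shortest path from $x$ to the boundary of this set, and it is stable. Let $\ell_j$ be its length. Lemma \ref{hardy} gives
\[
j\leq\int_0^{\ell_j}u^{-1}\,ds\leq C+C\ell_j^{3/2}.
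\]
So $\ell_j\to\infty$, and the length metric that $h$ induces on $M/G$ is proper. This use of second variation to prove completeness of a conformal metric follows an idea of Fischer-Colbrie \cite{FC}.

\medskip
\emph{The case where $G$ is a torus.} Suppose first that $M$ has one end. As $M$ is simply connected, $H^1_c(M;\mathbb R)=0$, and so $H^3(M;\mathbb R)=0$. The form $\vartheta\wedge d\vartheta$ is closed because $d\vartheta$ is horizontal. So it equals $d\omega$, and by averaging we may take $\omega$ to be $G$-invariant. Contraction with $X$ gives $d(\vartheta+i_X\omega)=0$. Hence $\vartheta+i_X\omega=d\tau$ for a function $\tau$ with $X\tau=1$. This is impossible, since the orbits are precompact.

So $M$ has at least two ends, and $M/G$ contains a line. By Section 2.1, its two Busemann functions satisfy the usual Laplacian comparison on the local orbit spaces. The Cheeger-Gromoll argument then gives a smooth invariant function $\beta$ with
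\[
|d\beta|=1,\qquad \nabla^2\beta=0,\qquad Ric(\nabla\beta,\nabla\beta)=0 .
\]
By (\ref{ric}), $w$ is constant along the horizontal flow of $\nabla\beta$. This flow identifies $M$ with $\{\beta=0\}\times\mathbb R$. As $M$ has more than one end, $\{\beta=0\}$ is compact. So $w$ attains its minimum and is constant.

\medskip
\emph{The case $G\cong\mathbb R$.} Now $N=M/G$ is a complete, noncompact, simply connected 3-manifold. Scale $X$ so that $w(p)=0$. By (\ref{ric}), $u^{-2}\lambda\leq\mu$. H\"older's inequality and Lemma \ref{avg} give
\[
[\lambda^{1/3}]_r\leq[\mu]_r^{1/3}[u]_r^{2/3}\leq Cr^{-1/3}.
\]
Since $\lambda$ is subharmonic, the mean value inequality forces $\lambda\equiv0$. Then $\triangle\varphi=0$ and $\triangle|d\varphi|^2\geq\frac43|d\varphi|^4$, so $d\varphi=0$ by Lemma \ref{max}. Now (\ref{ric}) gives
\[
R=2(|dw|^2+|W|^2+|Y|^2)\leq2|dw|^2-2\triangle w .
\]
Finally $u^{-1}$ is subharmonic, so $u^{-1}\leq C\sqrt r$ on $B_r$ by Lemma \ref{avg}. Lemmas \ref{freq} and \ref{max} then give $|dw|^2\leq P\leq Cr^2$ on $B_r$. By Theorem \ref{T3}, $w$ is constant. \hfill$\Box$

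\begin{thebibliography}{99}
\bibitem{AMO} V. Agostiniani, L. Mazzieri, F. Oronzio, \emph{A Green's function proof of the positive mass theorem}, arXiv:2108.08402.
\bibitem{A} M. T. Anderson, \emph{On stationary vacuum solutions to the Einstein equations}, arXiv:gr-qc/0001091.
\bibitem{A2} M. T. Anderson, \emph{Cheeger-Gromov theory and applications to general relativity}, arXiv:gr-qc/0208079.
\bibitem{ACFR} M. Azreg-A\"inou, G. Cl\'ement, J. C. Fabris, M. E. Rodrigues, \emph{Phantom black holes and sigma models}, arXiv:1102.4093.
\bibitem{BLOP} L. Benatti, A. Le\'on Quir\'os, F. Oronzio, A. Pluda, \emph{Nonlinear potential theory and Ricci-pinched 3-manifolds}, arXiv:2412.20281.
\bibitem{CLL} P.-Y. Chan, M.-C. Lee, M. Li, \emph{Volume growth and integral curvature bound for non-negatively curved three-manifolds}, arXiv:2609.24096.
\bibitem{CC} J. Cheeger, T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
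\bibitem{C1} B.-L. Chen, \emph{On stationary solutions to the vacuum Einstein field equations}, arXiv:1606.00543.
\bibitem{C2} B.-L. Chen, \emph{On stationary solutions to the non-vacuum Einstein field equations}, arXiv:1606.05774.
\bibitem{CNTV} P. T. Chru\'sciel, L. Nguyen, P. Tod, A. Vasy, \emph{Asymptotically flat Einstein-Maxwell fields are inheriting}, arXiv:1802.09915.
\bibitem{Co} T. H. Colding, \emph{New monotonicity formulas for Ricci curvature and applications. I}, Acta Math. 209 (2012).
\bibitem{FC} D. Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three manifolds}, Invent. Math. 82 (1985).
\bibitem{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982).
\bibitem{La} H. B. Lawson, \emph{The unknottedness of minimal embeddings}, Invent. Math. 11 (1970).
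\bibitem{Li} P. Li, \emph{Geometric Analysis}, Cambridge Univ. Press, 2012.
\bibitem{MY} W. H. Meeks, S.-T. Yau, \emph{Topology of three dimensional manifolds and the embedding problems in minimal surface theory}, Ann. of Math. 112 (1980).
\bibitem{MW} O. Munteanu, J. Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).
\bibitem{Re} M. Reiris, \emph{On static solutions of the Einstein-scalar field equations}, arXiv:1507.04570.
\bibitem{Ri} L. Rifford, \emph{A Morse-Sard theorem for the distance function on Riemannian manifolds}, Manuscripta Math. 113 (2004).
\bibitem{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, Cambridge Univ. Press, 2002.
\bibitem{To} P. Tod, \emph{Conditions for nonexistence of static or stationary, Einstein-Maxwell, non-inheriting black-holes}, arXiv:gr-qc/0611035.
\end{thebibliography}
\end{document}
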